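\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Diffusion annealed Langevin dynamics: a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Cattiaux, Cordero-Encinar and Guillin on diffusion annealed Langevin dynamics. The difficult point is to build a Nelson process, that is, a diffusion with prescribed time marginals and a drift which is only square integrable. We approximate the drift by smooth vector fields and show that the square roots of their Girsanov densities form a Cauchy sequence in $\mathbb L^2$. This follows from one inequality, obtained by completing a square in the Fokker--Planck equation. The same inequality identifies the marginals of the limit.
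\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple proof of the main theorem of \cite{CCG} (Theorem 2.2 there). That theorem says that the \emph{diffusion annealed Langevin dynamics} is well posed, and it bounds its bias by the Wasserstein action of the interpolating flow. The bound comes from a comparison with a second diffusion, which follows the flow exactly. The drift of this second diffusion is only known to be square integrable, and its construction is the hard part. In \cite{CCG} it is imported from the theory of Cattiaux and L\'eonard \cite{CL1}.

We build this diffusion directly from the Girsanov theorem and the Feynman--Kac formula with smooth, compactly supported coefficients. We do not regularize the flow, we use no compactness argument, and we need no uniqueness or regularity theorem for Fokker--Planck equations.

Section \ref{secsetting} states the theorem and discusses earlier work. Section \ref{sechell} contains the construction, and Section \ref{secback} deduces the theorem from it. Section \ref{secuniq}, which is not part of the proof, discusses the class in which uniqueness holds. The three textbook facts that we use are stated in the Appendix.

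\section{The annealed dynamics and its Nelson process}\label{secsetting}

\subsection{The interpolating flow}
Let $\xi$ and $\zeta$ be independent random vectors in $\R^d$, with laws $\pi$ (the target) and $\nu$ (the base). Given an increasing schedule $\lambda:[0,T]\to[0,1]$, set
\[
p_t=\mathcal L\big(\sqrt{\lambda_t}\,\xi+\sqrt{1-\lambda_t}\,\zeta\big),\qquad \tilde\nu=p_0,\qquad \tilde\pi=p_T .
\]
A measure and its density are denoted by the same letter. For $\kappa\in(0,1)$ put
\[
\tau=T/\kappa,\qquad \hat p_t=p_{\kappa t},\qquad b_t=\nabla\ln\hat p_t .
\]
As in \cite{CCG}, the velocity of the flow is defined by the following result \cite[Theorem 8.3.1 and Lemma 8.1.2]{AGS}, whose hypotheses are in force throughout.

\begin{theorem}\label{thmAGS}
Suppose that the $p_t$ have finite second moments and form an absolutely continuous curve on $[0,T]$ for the Wasserstein distance $W_2$, with metric derivative $|p'_t|$. Then there is a Borel vector field $v$ with $\|v_t\|_{\mathbb L^2(\hat p_t)}=\kappa|p'_{\kappa t}|$ for almost every $t$, such that
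\begin{equation}\label{eqcont}
\int\varphi_t\,d\hat p_t-\int\varphi_0\,d\hat p_0=\int_0^t\!\!\int(\partial_s\varphi+v\cdot\nabla\varphi)\,d\hat p_s\,ds
\end{equation}
for all $t\le\tau$ and $\varphi\in C^1_c([0,t]\times\R^d)$.
\end{theorem}

\subsection{The main theorem}
The annealed Langevin dynamics $Y$ and the associated Nelson process $X$ are defined on $[0,\tau)$ by
\begin{align}
dY_t&=\sqrt2\,dB_t+b_t(Y_t)\,dt, & \mathcal L(Y_0)&=\tilde\nu,\label{eqY}\\
dX_t&=\sqrt2\,dB_t+(b_t+v_t)(X_t)\,dt, & \mathcal L(X_0)&=\tilde\nu.\label{eqX}
\end{align}
As usual in Girsanov theory, a \emph{solution with drift $h$} on $[0,S]$ is a weak solution of $dX_t=\sqrt2\,dB_t+h_t(X_t)\,dt$ such that
\begin{equation}\label{eqclass}
\int_0^S|h_s(X_s)|^2\,ds<+\infty\quad\text{almost surely.}
\end{equation}
On $[0,\tau)$ this is required for each $S<\tau$. Nothing is assumed about the marginals of a solution, or about the expectation of this integral. Condition \eqref{eqclass} is automatic for \eqref{eqY}. It is not written in \cite{CCG}, but the uniqueness result invoked there needs it (Example \ref{exnonuniq}).

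We write $d_{KL}(\mu,\theta)=\int\ln(d\mu/d\theta)\,d\mu$.

\begin{theorem}[{\cite[Theorem 2.2]{CCG}}]\label{thmmain}
Suppose that $\int_0^T|p'_t|^2\,dt<+\infty$ and that one of the following holds:
\begin{enumerate}
\item[(i)] $\nabla^2\ln p_t(x)$ is bounded on $[0,T-\varepsilon]\times\R^d$ for each $\varepsilon>0$;
\item[(ii)] $\nabla\ln p_t(x)$ is bounded on $[0,T-\varepsilon]\times\R^d$ for each $\varepsilon>0$.
\end{enumerate}
Then \eqref{eqY} and \eqref{eqX} have solutions on $[0,\tau)$, unique in law. In case (i), the solution of \eqref{eqY} is strong and pathwise unique. For all $t<\tau$, the law of $X_t$ is $\hat p_t$.

The laws $Q_X$ and $Q_Y$ of these processes on $C([0,\tau),\R^d)$ satisfy $Q_X\ll Q_Y$ and
\begin{equation}\label{eqKL}
d_{KL}(Q_X,Q_Y)=\frac14\int_0^\tau\!\!\int|v_t|^2\,d\hat p_t\,dt=\frac\kappa4\int_0^T|p'_t|^2\,dt .
\end{equation}
Finally, every weak limit point $\mathcal L(Y_\tau)$ of $\mathcal L(Y_t)$ as $t\uparrow\tau$ satisfies
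\begin{equation}\label{eqbias}
d_{KL}(\tilde\pi,\mathcal L(Y_\tau))\le\frac\kappa4\int_0^T|p'_t|^2\,dt ,
\end{equation}
and $\tilde\pi=\pi$ when $\lambda_T=1$.
\end{theorem}

\begin{remark}\textbf{Earlier proofs.}
The comparison of $Y$ with $X$ was introduced for annealing by Guo, Tao and Chen \cite{GTC}, and applied to the present flow in \cite{CAD}. See \cite[Section 4.1]{NFH} for a recent account. The need to construct $X$ and to identify its marginals was pointed out in \cite{CCG}, where Theorems 4.29, 4.42 and 4.48 of \cite{CL1} are used for this purpose, together with \cite{Cat} for uniqueness.

The first construction of Nelson processes under a finite energy condition is due to Carlen \cite{Carlen}, by PDE methods. Others are in \cite{Mik}, in \cite{CL1} (stochastic calculus) and in \cite{CL2} (large deviations). The shortest earlier route that we know combines Girsanov theory \cite{Leo} with the superposition principle \cite{Fig,Tre,BRS2}. To prove that principle one regularizes the flow and the coefficients, identifies the marginals of the regularized diffusions by a uniqueness theorem, establishes tightness, and passes to a weak limit in a martingale problem with discontinuous coefficients. Lemma \ref{lemkey} replaces the first three steps. It also makes the fourth immediate, because it gives convergence in total variation. These general theorems allow variable diffusion matrices, which Theorem \ref{thmmain} does not require.
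\hfill$\diamondsuit$
\end{remark}

\section{Using the Hellinger distance}\label{sechell}

In this section $S<+\infty$ is fixed, $(\rho_t)_{t\le S}$ is any weakly continuous flow of probability measures on $\R^d$, and
\[
\|h\|^2=\int_0^S\!\!\int|h_s|^2\,d\rho_s\,ds .
\]
We are given a Borel vector field $\beta$ with $\|\beta\|<+\infty$, and we assume the Fokker--Planck equation
\begin{equation}\label{eqFP}
\int\varphi_t\,d\rho_t-\int\varphi_0\,d\rho_0=\int_0^t\!\!\int(\partial_s\varphi+\Delta\varphi+\beta\cdot\nabla\varphi)\,d\rho_s\,ds
\end{equation}
for all $t\le S$ and $\varphi\in C_b^{1,2}([0,t]\times\R^d)$. This notation means that $\varphi$, $\partial_s\varphi$, $\nabla\varphi$ and $\nabla^2\varphi$ are bounded and continuous.

Let $\omega$ be the canonical process on $C([0,S],\R^d)$, with filtration $(\mathcal F_t)$. Let $P$ be the law of $\sqrt2$ times a Brownian motion, started from $\rho_0$. In integrals along the path, functions of $(s,x)$ are evaluated at $(s,\omega_s)$. For a Borel field $h$ of linear growth, that is $|h_s(x)|\le C(1+|x|)$, set
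\begin{equation}\label{eqD}
D^h_t=\exp\Big(\frac12\int_0^t h\cdot d\omega-\frac14\int_0^t|h|^2\,ds\Big),\qquad Q^h=D^h_S\,P .
\end{equation}
By Proposition \ref{propgirsanov}, $D^h$ is a $P$-martingale and $Q^h$ is the law of a solution with drift $h$.

\subsection{An inequality for two smooth drifts}

\begin{lemma}\label{lemkey}
For all $c,c'\in C_c^\infty(\R^{1+d},\R^d)$, $f\in C_c^\infty(\R^d)$ and $t\le S$,
\begin{equation}\label{eqkey}
\ln\E_P\Big[\sqrt{D^c_tD^{c'}_t}\;e^{f(\omega_t)}\Big]\ \ge\ \int f\,d\rho_t-\frac18\|\beta-c\|^2-\frac18\|\beta-c'\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $m=(c+c')/2$ and $V=|c-c'|^2/16$. By \eqref{eqD},
\[
\sqrt{D^c_tD^{c'}_t}=D^m_t\,e^{-\int_0^tV\,ds}.
\]
The Feynman--Kac formula (Proposition \ref{propFK}) shows that the expectation in \eqref{eqkey} equals $\int u_0\,d\rho_0$, where $u\in C_b^{1,2}$ is bounded away from $0$ and solves
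\[
\partial_su+\Delta u+m\cdot\nabla u=Vu\quad\text{on }[0,t]\times\R^d,\qquad u_t=e^f .
\]
Hence $\varphi=\ln u$ belongs to $C_b^{1,2}$, and
\begin{align*}
\partial_s\varphi+\Delta\varphi+\beta\cdot\nabla\varphi
&=V+(\beta-m)\cdot\nabla\varphi-|\nabla\varphi|^2\\
&\le V+\tfrac14|\beta-m|^2=\tfrac18|\beta-c|^2+\tfrac18|\beta-c'|^2 .
\end{align*}
The last equality is the parallelogram identity. By \eqref{eqFP}, the right-hand side of \eqref{eqkey} is therefore at most $\int\ln u_0\,d\rho_0$. By Jensen's inequality, this is at most $\ln\int u_0\,d\rho_0$.
\end{proof}

\subsection{Construction of the Nelson process}

\begin{theorem}\label{thmnelson}
There is a solution with drift $\beta$ on $[0,S]$ whose law $Q$ has time marginals $(\rho_t)_{t\le S}$. For every Borel field $h$ of linear growth with $\|h\|<+\infty$, we have $Q\ll Q^h$ and
\[
d_{KL}(Q,Q^h)=\tfrac14\|\beta-h\|^2 .
\]
\end{theorem}

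\begin{proof}
Since $\rho_s(dx)\,ds$ is a finite Borel measure, there are $c_n\in C_c^\infty(\R^{1+d},\R^d)$ such that $\delta_n=\|\beta-c_n\|\to0$. Write $D^n=D_S^{c_n}$ and $Q^n=Q^{c_n}$.

\smallskip
\emph{Convergence.} Apply \eqref{eqkey} with $f=0$ and $t=S$. As $1-e^{-x}\le x$, we get
\[
\E_P\Big[\big(\sqrt{D^n}-\sqrt{D^k}\big)^2\Big]=2-2\,\E_P\Big[\sqrt{D^nD^k}\Big]\le\tfrac14(\delta_n^2+\delta_k^2).
\]
So $\sqrt{D^n}$ converges in $\mathbb L^2(P)$, and $D^n$ converges in $\mathbb L^1(P)$ to a probability density $D$. Set $Q=D\,P$. Then $Q^n\to Q$ in total variation.

\smallskip
\emph{Marginals.} Apply \eqref{eqkey} with $c=c'=c_n$ to the function $af$, where $a\in\R$. Letting $n\to\infty$ gives
\[
\ln\E_Q\big[e^{af(\omega_t)}\big]\ge a\int f\,d\rho_t .
\]
The two sides agree at $a=0$, hence so do their derivatives. Thus $\E_Q[f(\omega_t)]=\int f\,d\rho_t$, and $\omega_t$ has law $\rho_t$ under $Q$. In particular, for every Borel field $g$,
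\begin{equation}\label{eqiso}
\E_Q\int_0^S|g|^2\,ds=\|g\|^2 .
\end{equation}
Taking $g=\beta$ gives \eqref{eqclass}.

\smallskip
\emph{The equation.} Define $B$ by $\sqrt2\,B_t=\omega_t-\omega_0-\int_0^t\beta\,ds$, and define $B^n$ in the same way with $c_n$ in place of $\beta$. The process $B^n$ is a Brownian motion under $Q^n$. So for $s<t$, $z\in\R^d$ and $\Gamma\in\mathcal F_s$,
\[
\E_{Q^n}\big[\mathbf 1_\Gamma\,e^{iz\cdot(B^n_t-B^n_s)}\big]=e^{-|z|^2(t-s)/2}\,Q^n(\Gamma).
\]
By convergence in total variation, replacing $Q^n$ by $Q$ changes each side by $o(1)$. By \eqref{eqiso}, $B^n_t-B^n_s\to B_t-B_s$ in $\mathbb L^2(Q)$. The identity therefore holds for $Q$ and $B$. Thus $B$ is a Brownian motion under $Q$, and $d\omega=\sqrt2\,dB+\beta\,dt$.

\smallskip
\emph{The entropy.} Since $D^h_S>0$, we have $Q\ll Q^h$, with density $D/D^h_S$. Since $Q\ll P$, we may substitute $d\omega=\sqrt2\,dB+\beta\,dt$ in \eqref{eqD}. This gives, $Q$-almost surely,
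\[
\ln\frac{D^n}{D^h_S}=\frac1{\sqrt2}\int_0^S(c_n-h)\cdot dB+\frac14\int_0^S\big(|\beta-h|^2-|\beta-c_n|^2\big)\,ds .
\]
The left-hand side converges in $Q$-probability, because $Q(D>0)=1$. The right-hand side converges in $\mathbb L^1(Q)$, by \eqref{eqiso} and It\^o's isometry. Hence
\[
\ln\frac{dQ}{dQ^h}=\frac1{\sqrt2}\int_0^S(\beta-h)\cdot dB+\frac14\int_0^S|\beta-h|^2\,ds .
\]
By \eqref{eqiso}, the first term is square integrable and centered under $Q$, and the second has mean $\frac14\|\beta-h\|^2$.
\end{proof}

\begin{remark}\textbf{Where the ideas come from.}
Approximating the drift in $\mathbb L^2(\rho)$ goes back to Carlen \cite{Carlen}. The substitution $\varphi=\ln u$ is the logarithmic transformation of stochastic control \cite{Fle}. Its use as a test function for a flow of marginals is classical in large deviations \cite{DG}, and is close to the duality in \cite{CL2}. For $c=c'$, inequality \eqref{eqkey} is a dual form of the entropy estimate of Bogachev, R\"ockner and Shaposhnikov \cite{BRS1}, in the case where one drift is smooth.

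If $Q$ were already known to exist, the case $f=0$ would follow from the variational formula for the R\'enyi divergence of order $1/2$ \cite{vEH}. Obtaining a Cauchy sequence of measures from a parallelogram identity is the method of Csisz\'ar \cite{Csi} for entropic projections. What we have not found in the literature is the derivation of the two-drift inequality from \eqref{eqFP} alone, and its use to construct $Q$.
\hfill$\diamondsuit$
\end{remark}

\section{Back to the annealed dynamics}\label{secback}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Fix $S<\tau$ and take $\rho_t=\hat p_t$. The second moments of the $\hat p_t$ are bounded, since the flow is continuous for $W_2$.

We first check that $b$ has linear growth on $[0,S]$. In case (ii) it is bounded. In case (i), $b_t$ is $L$-Lipschitz with $L$ independent of $t\le S$. Then $\nabla\hat p_t=b_t\hat p_t$ is integrable, so its integral vanishes, and
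\[
|b_t(x)|=\Big|\int\big(b_t(x)-b_t(y)\big)\,\hat p_t(dy)\Big|\le L\Big(|x|+\int|y|\,\hat p_t(dy)\Big).
\]
In both cases it follows that $\|b\|<+\infty$. By Propositions \ref{propgirsanov} and \ref{propuniq}, equation \eqref{eqY} has a solution on $[0,S]$, and every solution has law $Q^b$. In case (i), It\^o's theorem for Lipschitz coefficients gives strong existence and pathwise uniqueness.

Equation \eqref{eqcont} extends to $\varphi\in C_b^{1,2}$: multiply $\varphi$ by a cutoff $\chi(x/R)$ and let $R\to\infty$. For such a $\varphi$, the field $\hat p_s\nabla\varphi_s$ and its divergence are integrable, so
\[
\int(\Delta\varphi_s+b_s\cdot\nabla\varphi_s)\,d\hat p_s=\int\nabla\cdot(\hat p_s\nabla\varphi_s)\,dx=0 .
\]
Hence \eqref{eqFP} holds with $\beta=b+v$, and $\|\beta\|<+\infty$. Theorem \ref{thmnelson} gives a solution of \eqref{eqX} on $[0,S]$ with marginals $\hat p_t$. It is unique in law by Proposition \ref{propuniq}.

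By uniqueness, the laws obtained for different values of $S$ are consistent. They define $Q_X$ and $Q_Y$ on $C([0,\tau),\R^d)$. Theorem \ref{thmnelson} with $h=b$ shows that, on $\mathcal F_S$, the measure $Q_X$ has a density $G_S$ with respect to $Q_Y$, and that
\[
\E_{Q_Y}[G_S\ln G_S]=\frac14\int_0^S\!\!\int|v_t|^2\,d\hat p_t\,dt .
\]
As $S\uparrow\tau$, this increases to $K=\frac14\int_0^\tau\kappa^2|p'_{\kappa t}|^2dt=\frac\kappa4\int_0^T|p'_t|^2dt$. The $Q_Y$-martingale $(G_S)$ is therefore uniformly integrable, and its limit $G$ is the density of $Q_X$ with respect to $Q_Y$. Fatou's lemma gives $\E_{Q_Y}[G\ln G]\le K$, and the conditional Jensen inequality gives the reverse bound. This proves \eqref{eqKL}.

Taking marginals does not increase $d_{KL}$, so $d_{KL}(\hat p_t,\mathcal L(Y_t))\le K$ for all $t<\tau$. Since $\hat p_t\to\tilde\pi$ weakly as $t\uparrow\tau$, and $d_{KL}$ is jointly lower semicontinuous, \eqref{eqbias} follows. If $\lambda_T=1$, then $\tilde\pi=\pi$ by definition.
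\end{proof}

\section{About the class of solutions}\label{secuniq}

The proof is complete, and we add two comments on condition \eqref{eqclass}. In \cite{CCG}, uniqueness for \eqref{eqX} is deduced from a statement about arbitrary drifts of finite energy, given in the Appendix of that paper. That statement fails if the drift is only required to be integrable along the path.

\begin{example}\label{exnonuniq}
Take $d=1$, $S=1$, $X_0=0$ and $\beta_t(x)=t^{-2/3}\mathbf 1_{x>t^{1/3}}$. Let
\[
\sigma=1\wedge\inf\{t>0:\sqrt2\,|B_t|\ge t^{1/3}\}.
\]
The variable $H=\sup_{0<t\le1}\sqrt2\,|B_t|/t^{2/5}$ has moments of all orders, and $\sigma\ge1\wedge H^{-15}$. On $[0,\sigma]$, both $\sqrt2\,B_t$ and $\sqrt2\,B_t+3t^{1/3}$ solve the equation with drift $\beta$. Both can be continued after $\sigma$, where the drift is bounded, and their laws differ. The first has expected energy at most $3\,\E[\sigma^{-1/3}]<+\infty$, so its marginals satisfy \eqref{eqFP} with $\|\beta\|<+\infty$. The second violates \eqref{eqclass}.
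\hfill$\diamondsuit$
\end{example}

For the annealed flow itself, the convolution structure allows one to drop \eqref{eqclass} in the usual situations.

\begin{proposition}\label{propwide}
In Theorem \ref{thmmain}, suppose also that $\lambda$ is strictly increasing and that $\nu$ has a Lipschitz density. Then $v$ can be chosen continuous in $x$. With this choice every weak solution of \eqref{eqX} has law $Q_X$, even if \eqref{eqclass} is not assumed.
\end{proposition}

\begin{proof}
Fix $S<\tau$. All bounds below hold on balls of $\R^d$, with constants that depend on the ball but not on $t\le S$. Put $r_t=\sqrt{\lambda_{\kappa t}}\le r_S<1$. We have
\[
\hat p_t(x)=(1-r_t^2)^{-d/2}\;\E\,\nu\Big((x-r_t\xi)\big/\sqrt{1-r_t^2}\Big).
\]
Here $\nu$ is bounded and Lipschitz, and $\E|\xi|<+\infty$ because $p_T$ has a second moment. Hence $|\hat p_t-\hat p_s|\le C|r_t-r_s|$. Differentiating \eqref{eqcont} for a countable dense set of test functions shows that, for almost every $t$, the distribution $g_t=\nabla\cdot(\hat p_tv_t)$ is a function bounded by $Cr'_t$.

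By tightness and the linear growth of $b$, the functions $\ln\hat p_t$ are uniformly bounded and Lipschitz on balls. For almost every $t$, the field $v_t$ lies in the $\mathbb L^2(\hat p_t)$ closure of the gradients \cite[Proposition 8.4.5]{AGS}. So $v_t=\nabla\psi_t$ with $\psi_t\in H^1_{loc}$. For an equation $\nabla\cdot(a\nabla\psi)=g$ with $a$ positive and Lipschitz, the interior estimate of \cite[Chapter 8]{GT} on concentric balls reads
\[
\|\nabla\psi\|_{\mathbb L^\infty(B_R)}\le C\big(\|g\|_{\mathbb L^\infty(B_{2R})}+\|\nabla\psi\|_{\mathbb L^2(B_{2R})}\big).
\]
Thus $|v_t|\le Ck_t$, where $k_t=r'_t+\|v_t\|_{\mathbb L^2(\hat p_t)}$ is integrable on $[0,S]$. Then $\Delta\psi_t=g_t/\hat p_t-b_t\cdot v_t$ is also bounded by $Ck_t$. The Newtonian potential of a bounded function on a ball has a log-Lipschitz gradient, so
\[
|v_t(x)-v_t(y)|\le Ck_t\,|x-y|\,\big(1+\ln^+(1/|x-y|)\big).
\]
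We set $v_t=0$ at the exceptional times.

In case (i), Osgood's lemma applied to the difference of two solutions gives pathwise uniqueness, and hence uniqueness in law by the Yamada--Watanabe theorem. In case (ii), remove the bounded drift $b$ by Girsanov's theorem and argue in the same way.
\end{proof}

\begin{remark}
The density $\nu$ is Lipschitz as soon as $\nabla\ln\nu$ or $\nabla^2\ln\nu$ is bounded by some $L$. Indeed, the ratio $\nu(x+z)/\nu(x)$ is then at least $e^{-L|z|}$, respectively $e^{z\cdot\nabla\ln\nu(x)-L|z|^2/2}$. Integrating in $z$ shows that $\nu$, respectively $\nu\,e^{|\nabla\ln\nu|^2/2L}$, is bounded, and so is $\nabla\nu$. In particular the assumption on $\nu$ always holds when $\lambda_0=0$. For $\lambda_0>0$ and a rougher $\nu$, we make no claim about processes that violate \eqref{eqclass}.
\hfill$\diamondsuit$
\end{remark}

\appendix
\section{Three classical facts}

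We keep the notation $P$, $D^h$, $Q^h$ of Section \ref{sechell}. The first statement is Girsanov's theorem under Bene\v s' condition \cite[Corollary 3.5.16 and Proposition 5.3.6]{KS}.

\begin{proposition}\label{propgirsanov}
If $h$ is Borel and of linear growth, then $D^h$ is a $P$-martingale with mean $1$. Under $Q^h$, the canonical process is a solution with drift $h$ and initial law $\rho_0$.
\end{proposition}

The second is the Feynman--Kac formula with smooth data. See \cite[Chapter IV, Theorem 5.1]{LSU} for the existence of $u$, and \cite[Theorem 5.7.6]{KS} for its representation.

\begin{proposition}\label{propFK}
Let the vector field $m$ and the function $V\ge0$ be smooth and compactly supported in $\R^{1+d}$, and let $f\in C_c^\infty(\R^d)$. The equation $\partial_su+\Delta u+m\cdot\nabla u=Vu$, with $u_t=e^f$, has a solution $u\in C_b^{1,2}([0,t]\times\R^d)$. It satisfies $u\ge e^{-\|f\|_\infty-t\|V\|_\infty}$ and
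\[
\int u_0\,d\rho_0=\E_P\Big[D^m_t\,e^{f(\omega_t)-\int_0^tV\,ds}\Big].
\]
\end{proposition}

The third is \cite[Proposition 5.3.10]{KS}. Since uniqueness is one of the assertions of Theorem \ref{thmmain}, we include a proof.

\begin{proposition}\label{propuniq}
Two solutions on $[0,S]$ with the same Borel drift $h$ and the same initial law $\rho_0$ have the same law.
\end{proposition}

\begin{proof}
Let $X$ be a solution, defined under a probability $\mathbb P$. Let $c\in C_c^\infty(\R^{1+d},\R^d)$ and $\varepsilon>0$, and set
\[
\sigma=S\wedge\inf\Big\{t:\int_0^t|h_s-c_s|^2(X_s)\,ds\ge\varepsilon\Big\},\qquad
\tilde B_t=B_t+\frac1{\sqrt2}\int_0^{t\wedge\sigma}(h_s-c_s)(X_s)\,ds .
\]
By Girsanov's theorem, $\tilde B$ is a Brownian motion under $N\,\mathbb P$, where the exponential density $N$ satisfies $\E[N^2]\le e^{\varepsilon/2}$. The solution with Lipschitz drift $c$, noise $\tilde B$ and initial value $X_0$ has law $Q^c$ under $N\,\mathbb P$. It coincides with $X$ on $\{\sigma=S\}$. So for every Borel set $\Gamma$ of paths,
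\[
|\mathbb P(X\in\Gamma)-Q^c(\Gamma)|\le\sqrt{e^{\varepsilon/2}-1}+\mathbb P\Big(\int_0^S|h_s-c_s|^2(X_s)\,ds\ge\varepsilon\Big).
\]
Let $A$ be the integral in \eqref{eqclass}, and define a finite measure by $\mu_X(g)=\E\big[e^{-A}\int_0^Sg_s(X_s)\,ds\big]$. Then $h\in\mathbb L^2(\mu_X)$. Since $e^{-A}>0$ almost surely, the last probability tends to $0$ when $c\to h$ in $\mathbb L^2(\mu_X)$. Given two solutions $X$ and $X'$, let $c\to h$ in $\mathbb L^2(\mu_X+\mu_{X'})$, and then let $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.

\bibitem{BRS1} V. I. Bogachev, M. R\"ockner and S. V. Shaposhnikov. Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations. \emph{J. Funct. Anal.} 271 (2016), 1262--1300.

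\bibitem{BRS2} V. I. Bogachev, M. R\"ockner and S. V. Shaposhnikov. On the Ambrosio--Figalli--Trevisan superposition principle for probability solutions to Fokker--Planck--Kolmogorov equations. \emph{J. Dynam. Differential Equations} 33 (2021), 715--739.

\bibitem{Carlen} E. A. Carlen. Conservative diffusions. \emph{Comm. Math. Phys.} 94 (1984), 293--315.

\bibitem{Cat} P. Cattiaux. Entropy on the path space and application to singular diffusions and mean-field models. arXiv:2404.09552, 2024.

\bibitem{CCG} P. Cattiaux, P. Cordero-Encinar and A. Guillin. Diffusion annealed Langevin dynamics: a theoretical study. arXiv:2511.10406, 2025.

\bibitem{CL1} P. Cattiaux and C. L\'eonard. Minimization of the Kullback information of diffusion processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994), 83--132. Correction, 31 (1995), 705--707.

\bibitem{CL2} P. Cattiaux and C. L\'eonard. Large deviations and Nelson processes. \emph{Forum Math.} 7 (1995), 95--115.

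\bibitem{CAD} P. Cordero-Encinar, O. D. Akyildiz and A. B. Duncan. Non-asymptotic analysis of diffusion annealed Langevin Monte Carlo for generative modelling. arXiv:2502.09306, 2025.

\bibitem{Csi} I. Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3 (1975), 146--158.

\bibitem{DG} D. A. Dawson and J. G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics} 20 (1987), 247--308.

\bibitem{vEH} T. van Erven and P. Harremo\"es. R\'enyi divergence and Kullback--Leibler divergence. \emph{IEEE Trans. Inform. Theory} 60 (2014), 3797--3820.

\bibitem{Fig} A. Figalli. Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.} 254 (2008), 109--153.

\bibitem{Fle} W. H. Fleming. Exit probabilities and optimal stochastic control. \emph{Appl. Math. Optim.} 4 (1978), 329--346.

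\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{GTC} W. Guo, M. Tao and Y. Chen. Provable benefit of annealed Langevin Monte Carlo for non-log-concave sampling. \emph{International Conference on Learning Representations}, 2025.

\bibitem{KS} I. Karatzas and S. E. Shreve. \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{Leo} C. L\'eonard. Girsanov theory under a finite entropy condition. In \emph{S\'eminaire de Probabilit\'es XLIV}, Springer, 2012, 429--465.

\bibitem{Mik} T. Mikami. Variational processes from the weak forward equation. \emph{Comm. Math. Phys.} 135 (1990), 19--40.

\bibitem{NFH} L. Nagler, A. Falk and A. Habring. Annealed underdamped Langevin dynamics. arXiv:2609.32446, 2026.

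\bibitem{Tre} D. Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.} 21 (2016), no.~22.

\end{thebibliography}

\end{document}
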